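\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}

\title{The Continuity Method to Classify Complete Self-Dual Cosmic Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the solutions of the Einstein--Bogomol'nyi equations on complete noncompact surfaces, with any number of Higgs fields and no hypothesis at infinity. When the end is a cone, a solution exists for all prescribed holomorphic data and is determined by them. This is the gravitating form of Taubes' theorem on vortices in the plane. When the end is a cylinder, we prove uniqueness and find the exact range of its circumference. The proof adapts Yao's continuity method \cite{Yao} to a cone point at infinity, and needs no weighted function spaces.
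\end{abstract}

\section{Introduction}

In \cite{Ta}, Taubes proved that any $N$ points of the flat plane are the zeros of exactly one finite energy vortex. Linet \cite{Li1} and Comtet--Gibbons \cite{CG} coupled the vortex equation to gravity and obtained the \emph{Einstein--Bogomol'nyi equations}, which describe parallel self-dual cosmic strings:
\begin{equation}\label{EB}
\sqrt{-1}\Lambda_gF_h=\tfrac12\big(1-|\phi|_h^2\big),\qquad
K_g=\tfrac a2\big(\Delta_g|\phi|_h^2+1-|\phi|_h^2\big).
\end{equation}
Here $g$ is a conformal metric with Gauss curvature $K_g$ on a connected Riemann surface $\Sigma$, $(L,h)$ is a Hermitian holomorphic line bundle, and $\phi=(\phi_1,\dots,\phi_k)$ consists of holomorphic sections of $L$. The constant $a>0$ measures the strength of gravity; it is $2\alpha\tau$ in the notation of \cite{AGGP}. The classical case is $k=1$, while $k\ge2$ gives the semilocal strings of \cite{GORS}. A solution with $|\phi|_h\equiv1$ is flat and is called a \emph{vacuum}.

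We ask whether Taubes' theorem survives the coupling to gravity. Let $P:\C\to\C^k$ be a polynomial of degree $N$ whose leading coefficient is a unit vector, and let $\lambda>0$. Any solution $f\in C^\infty(\C)$ of
\begin{equation}\label{main}
\Delta f=\lambda e^{a(f-\rho)}(\rho-1),\qquad \rho:=|P|^2e^f,\qquad \lim_{z\to\infty}\rho=1
\end{equation}
gives a solution $\phi=P$, $h=e^f$, $g=\lambda e^{a(f-\rho)}|dz|^2$ of \eqref{EB}. If $aN<1$, the metric is asymptotic to a cone of angle $2\pi(1-aN)$.

\begin{thm}\label{thm1}
Every solution of \eqref{EB} with $(\Sigma,g)$ complete and noncompact is either a vacuum or comes from a solution of \eqref{main} with $1\le N\le 1/a$. If $N\ge 1$ and $aN<1$, then \eqref{main} has exactly one solution for every $P$ and every $\lambda>0$.
\end{thm}

For $k=1$ the existence statement is known. Symmetric solutions were studied in \cite{CHMY,HS2}. Yang \cite{Ya1}, \cite[Chapter 10]{Ya2} found the completeness condition $aN\le1$ and constructed solutions with prescribed zeros for large $\lambda$. Han--Sohn \cite{HS1} removed the restriction on $\lambda$ when $aN<1$. The main point of Theorem \ref{thm1} is uniqueness. The right side of \eqref{main} is not monotone in $f$, so Taubes' argument does not apply. On the sphere, existence is settled in \cite{Ya1,GPY}, and uniqueness for stable divisors was proved in \cite{AGGPY}, where it is presented as the first uniqueness result for these equations; see also \cite{PY} for the related K\"ahler--Yang--Mills equations. We know of no earlier uniqueness theorem in the plane that holds for all $P$ and $\lambda$.

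Our method comes from Yao \cite{Yao}. To deform the cone angle of a K\"ahler--Einstein metric, he works only with continuity paths for smooth approximate problems. He stops each path at the first time a functional reaches a fixed level, and shows that the limit of the stopped solutions would violate uniqueness. Here the cone point is at infinity, and the approximate problems are Dirichlet problems on large discs. One path shows that these problems have a single solution. A second path, controlled by the stopping argument, joins any complete solution to that one while opening the cone angle slightly. The linear input is a version with boundary of the positivity found in \cite[\S6]{AGGP} on closed surfaces.

Since no function space is attached to the end, the argument also works when the cone angle is zero. In that case $aN=1$ and the end is a cylinder of circumference $2\pi\sqrt{\lambda e^{-a}}$.

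\begin{thm}\label{thm2}
Let $aN=1$ and $\lambda_*=2Ne^{a}$.
\begin{enumerate}
\item If $P$ is not of the form $(z-p)^N\mathbf e$ with $\mathbf e\in\C^k$, then \eqref{main} is solvable if and only if $\lambda>\lambda_*$, and the solution is unique.
\item If $P=(z-p)^N\mathbf e$, then \eqref{main} is solvable if and only if $\lambda=\lambda_*$. All solutions are rotationally symmetric about $p$, and any two differ by a dilation.
\end{enumerate}
\end{thm}

The symmetric solution in (2) is known \cite{Li2,Ya2}, and for $k=1$ existence in (1) was known for large $\lambda$ \cite{Ya1}. The two theorems together list all complete noncompact solutions of \eqref{EB}. We do not treat incomplete solutions, such as the non-topological ones of \cite{HS2}.

\section{Setting Up Continuity Paths}

Write $\rho=|\phi|_h^2$ and $E=4|\nabla_e\phi|_h^2$, where $e$ is a unit tangent vector. Since $\nabla_{Je}\phi=\sqrt{-1}\nabla_e\phi$, the choice of $e$ does not matter. In a holomorphic frame we have $\phi=P$ and $h=e^f$, and the first equation of \eqref{EB} reads $\Delta_gf=\rho-1$. Differentiating $\rho=|P|^2e^f$ and using \eqref{EB} gives
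\begin{equation}\label{boch}
\Delta_g\rho=E-\rho(1-\rho),\qquad |\nabla\rho|^2\le\rho E,\qquad 2K_g=a\big((1-\rho)^2+E\big).
\end{equation}
On $\C$ we write $g=G|dz|^2$ and $z=e^{\sigma+\sqrt{-1}\theta}$. We denote by $\Delta$ the Euclidean Laplacian and by $B_R$ the disc $\{|z|<R\}$.

We use the following classical facts about a complete noncompact oriented surface with $K_g>0$. It is conformal to $\C$, and $\int K_g\,dA_g\le2\pi$ \cite{Hu1}. Its metric is normal \cite{Hu2}, which means that
\begin{equation}\label{huber}
\log G(z)=-\frac1\pi\int_\C\log\frac{|z-\zeta|}{1+|\zeta|}\,K_g\,dA_g(\zeta)+\text{const}.
\end{equation}
Finally, it has a smooth strictly convex exhaustion function \cite{GW}. Hence it is exhausted by compact smooth domains whose boundaries have positive geodesic curvature.

\begin{prop}\label{reduce}
A complete noncompact solution of \eqref{EB} which is not a vacuum has $\rho<1$ and $K_g>0$. It comes from a solution of \eqref{main} with $1\le N\le1/a$.
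\end{prop}

\begin{proof}
By \eqref{boch}, $K_g\ge0$, so geodesic balls of radius $r$ have area at most $\pi r^2$. Put $y=(\rho-1)_+$, so that $\Delta_g\rho\ge y^2$ where $y>0$. Multiplying by $y\eta^6$, with $\eta$ a cutoff function, gives
$$\int y^3\eta^6\le9\int y^2\eta^4|\nabla\eta|^2,\qquad\text{hence}\qquad\int y^3\eta^6\le9^3\int|\nabla\eta|^6.$$
For the usual cutoff at scale $r$ the last integral is $O(r^{-4})$. Thus $\rho\le1$. Since $\Delta_g(1-\rho)\le1-\rho$, the strong maximum principle gives $\rho<1$. Therefore $K_g>0$ and $\Sigma=\C$. Also $\phi\not\equiv0$, since otherwise $K_g=a/2$ and $\Sigma$ would be compact.

As $|z-\zeta|\le(1+|z|)(1+|\zeta|)$, formula \eqref{huber} implies
\begin{equation}\label{Glow}
G\ge c(1+|z|)^{-2}.
\end{equation}
In a global holomorphic frame, \eqref{EB} says that $\log G-a(f-\rho)$ is harmonic. A change of frame adds an arbitrary harmonic function to $f$, so we may assume $\log G=a(f-\rho)$. Then
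$$|P|^2=\rho e^{-\rho}G^{-1/a}\le C(1+|z|)^{2/a},$$
and $P$ is a polynomial of degree $N\le1/a$. Multiplying the frame by a constant normalizes the leading coefficient and gives $G=\lambda e^{a(f-\rho)}$.

It remains to prove that $\rho\to1$ and $N\ge1$. The total curvature is finite. By \eqref{boch}, \eqref{Glow} and the conformal invariance of the Dirichlet integral, $1-\rho$ belongs to $H^1$ of the flat half-cylinder $\{\sigma>0\}$. Hence $\rho\to1$ uniformly on a sequence of circles $\sigma=\sigma_j\to\infty$. The function
\begin{equation}\label{v}
v:=-f-2N\log|z|=-\log\rho+O(|z|^{-1})\qquad(z\to\infty)
\end{equation}
is subharmonic on $\C\setminus\{0\}$. The maximum principle between consecutive circles gives $\limsup v\le0$, so $\rho\to1$. If $N=0$, then $f=\log\rho$ is negative, superharmonic and tends to $0$ at infinity, which is impossible.
\end{proof}

From now on $P$ is fixed, $N\ge1$ and $aN\le1$.

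\begin{defn}
A \emph{complete string} with parameters $(a,\lambda)$ is a solution of \eqref{main}. The pair $(a,P)$ is \emph{exceptional} if $aN=1$ and $P=(z-p)^N\mathbf e$ for some $p$ and $\mathbf e$.
\end{defn}

\begin{rmk}
A complete string has $G\sim\lambda e^{-a}|z|^{-2aN}$, so its metric is complete. It is not a vacuum, because a harmonic function on $\C$ cannot tend to $-\infty$ at infinity. Thus it satisfies $\rho<1$ and $K_g>0$.
\end{rmk}

Set $\cN_{a,\lambda}(z,f)=\lambda e^{a(f-\rho)}(\rho-1)$, with $\rho=|P(z)|^2e^f$. We always take $R$ so large that $P$ has no zeros in $\{|z|\ge R\}$. The first continuity path, with $t\in[0,1]$, starts from a linear problem:
$$
\star_{R,t}^{a,\lambda}:\quad\left\{\begin{array}{ll}
\Delta f=\cN_{ta,t\lambda}(z,f)&\text{in }B_R,\\
f=-\log|P|^2&\text{on }\partial B_R.
\end{array}\right.
$$
The second starts from a given complete string $f$ with parameters $(a,\lambda)$. For nearby parameters $(a',\lambda')$ and $s\in[0,1]$, put $(a_s,\lambda_s)=(1-s)(a,\lambda)+s(a',\lambda')$ and consider
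$$
\star^f_{R,s}:\quad\left\{\begin{array}{ll}
\Delta f_s=\cN_{a_s,\lambda_s}(z,f_s)&\text{in }B_R,\\
f_s=(1-s)f-s\log|P|^2&\text{on }\partial B_R,
\end{array}\right.\qquad f_0=f.
$$
Note that $\star^f_{R,1}$ is the same problem as $\star^{a',\lambda'}_{R,1}$. On both paths $\rho\le1$ on $\partial B_R$. By \eqref{boch} and the maximum principle, $\rho\le1$ in $B_R$; at $t=0$ this holds because $\rho$ is subharmonic. In particular all solutions are superharmonic.

\section{Solutions of $\star_{R,t}^{a,\lambda}$ Up to $t=1$}

\subsection{The second variation}
Let $\Delta f=\cN_{a,\lambda}(z,f)$ with $a,\lambda>0$, and let $g$ be the associated metric. We have
$$\partial_f\cN_{a,\lambda}=GV,\qquad V:=\rho-a(1-\rho)^2.$$
So the linearized operator $-\Delta+\partial_f\cN_{a,\lambda}$ has the quadratic form
$$q(w)=\int\big(|\nabla w|^2+Vw^2\big)\,dA_g.$$
Although $V$ can be negative, $q$ is a sum of squares on convex domains. In the next lemma all operations refer to $g$, and $\nabla_0^2$ is the trace-free Hessian.

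\begin{lem}\label{reilly}
Let $\Omega$ be a compact smooth domain, with outer normal $\nu$ and boundary geodesic curvature $\kappa$. Let $w\in C^\infty(\Omega)$ vanish on $\partial\Omega$, and let $\psi$ solve $\Delta_g\psi=a(1-\rho)w$, $\psi|_{\partial\Omega}=0$. Then, with $X=\nabla\psi$,
\begin{equation}\label{squares}
q(w)=\int_\Omega|\nabla w+(1-\rho)X|^2+\int_\Omega|w\phi-2\nabla_X\phi|_h^2+\frac2a\int_\Omega|\nabla_0^2\psi|^2+\frac2a\int_{\partial\Omega}\kappa\,\psi_\nu^2.
\end{equation}
\end{lem}

\begin{proof}
We have $|w\phi-2\nabla_X\phi|_h^2=\rho w^2-2wX(\rho)+E|X|^2$. By \eqref{boch} and an integration by parts, the first two terms on the right of \eqref{squares} add up to
\begin{align*}
&\int_\Omega\Big(|\nabla w|^2+\rho w^2+2\langle\nabla((1-\rho)w),X\rangle+\frac2aK_g|X|^2\Big)\\
&\qquad=\int_\Omega\Big(|\nabla w|^2+\rho w^2-2a(1-\rho)^2w^2+\frac2aK_g|X|^2\Big).
\end{align*}
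Reilly's formula \cite{Re}, for a function vanishing on the boundary of a surface, is
$$\frac12\int_\Omega(\Delta_g\psi)^2=\int_\Omega|\nabla_0^2\psi|^2+\int_\Omega K_g|X|^2+\int_{\partial\Omega}\kappa\,\psi_\nu^2.$$
Multiply it by $2/a$. The left side becomes $a\int_\Omega(1-\rho)^2w^2$, and \eqref{squares} follows.
\end{proof}

\subsection{Solution on a fixed disc}

\begin{lem}\label{compact}
Suppose $(a,P)$ is not exceptional and $(a_j,\lambda_j)\to(a,\lambda)$, where $a,\lambda\ge0$. Let $\Delta f_j=\cN_{a_j,\lambda_j}(z,f_j)$ and $\rho_j\le1$.
\begin{enumerate}
\item If the $f_j$ are defined on a fixed disc and have fixed smooth boundary values, then a subsequence converges smoothly up to the boundary.
\item If their domains exhaust $\C$, then a subsequence either converges smoothly on compact sets or tends to $-\infty$ uniformly on compact sets.
\end{enumerate}
\end{lem}

\begin{proof}
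Every zero of $P$ has order $n$ with $an<1$. Choose $a_0>a$ with the same property. Since $\rho_j\le1$, for large $j$ we have
$$|\Delta f_j|\le\lambda_j|P|^{-2a_j}\le C\big(1+|P|^{-2a_0}\big),$$
and the right side lies in $L^p_{loc}$ for some $p>1$. On a disc $B_r$, write $f_j$ as a harmonic function plus a function with zero boundary values. The latter is bounded in $W^{2,p}\subset C^0$. In case (1) the harmonic part is fixed. In case (2), for large $r$, it is at most $\max_{\partial B_r}(-\log|P|^2)$, and Harnack's inequality gives the two alternatives according to whether $f_j(0)$ stays bounded. Wherever $f_j$ is bounded, elliptic regularity bounds all its derivatives.
\end{proof}

\begin{prop}\label{disc}
If $aN<1$, there is $R(a)$ such that $\star_{R,t}^{a,\lambda}$ has exactly one solution for all $R\ge R(a)$, $\lambda>0$ and $t\in[0,1]$.
\end{prop}

\begin{proof}
Since $\partial_\sigma\log|P|^2\to2N$, we can choose $R(a)$ so that $0<\frac a2\partial_\sigma\log|P|^2<1$ for $|z|\ge R(a)$. Consider a solution with $t>0$. On $\partial B_R$ we have $\rho=1$, and so
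$$\partial_\sigma(f-\rho)=(\rho^{-1}-1)\partial_\sigma\rho-\partial_\sigma\log|P|^2=-\partial_\sigma\log|P|^2.$$
The geodesic curvature of $\partial B_R$ therefore satisfies
$$\kappa R\sqrt G=1+\tfrac12\partial_\sigma\log G=1-\tfrac{ta}2\partial_\sigma\log|P|^2>0.$$

Let $w$ be in the kernel of the linearized Dirichlet problem. Then $q(w)=0$, so every term of \eqref{squares}, with $ta$ in place of $a$, vanishes. Since $\nabla_0^2\psi=0$, the field $X$ is holomorphic. It vanishes on $\partial B_R$, hence identically. Then $\nabla w=0$ and $w=0$. Thus the linearization is invertible in H\"older spaces. This also holds at $t=0$, where it is the Laplacian.

By Lemma \ref{compact}, the set of pairs $(t,f)$ solving $\star_{R,t}^{a,\lambda}$ is compact. By the implicit function theorem it is a finite covering of $[0,1]$. The fibre over $t=0$ consists of a single harmonic function.
\end{proof}

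\subsection{Solution on the whole plane}
Recall the function $v$ of \eqref{v}, and let $\bar v(\sigma)$ be its average in $\theta$.

\begin{lem}\label{infty}
Let $\Delta f=\cN_{a,\lambda}(z,f)$ on $\C$, with $\lambda>0$ and $\rho\le1$. If $\bar v$ is bounded above as $\sigma\to\infty$, then $f$ is a complete string. For every complete string, $\bar v$ is nonincreasing and
\begin{equation}\label{flux}
\int_\C G(1-\rho)\,dxdy=4\pi N.
\end{equation}
\end{lem}

\begin{proof}
The function $v$ is subharmonic in $(\sigma,\theta)$, and $v\ge-Ce^{-\sigma}$ for large $\sigma$. By the mean value inequality, $v$ is bounded for large $\sigma$. In that region $\rho$ and $G|z|^2=\lambda e^{-a(v+\rho)}|z|^{2-2aN}$ are bounded below by positive constants.

The function $\bar v$ is convex, and bounded as $\sigma\to\infty$. So its derivative
$$\bar v'(\sigma)=-2N+\frac1{2\pi}\int_{|z|<e^\sigma}G(1-\rho)\,dxdy$$
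increases to $0$. This proves the monotonicity and \eqref{flux}. It also shows that $1-\rho$ is integrable for $d\sigma d\theta$ near $\sigma=\infty$. The same is then true of $v$, since $|v|\le C(1-\rho)+Ce^{-\sigma}$. A second use of the mean value inequality gives $v\to0$, that is, $\rho\to1$.
\end{proof}

\begin{prop}\label{exist}
A complete string exists if $aN<1$. It also exists if $aN=1$, $(a,P)$ is not exceptional and $\lambda>56N$.
\end{prop}

\begin{proof}
In both cases we can choose $M_0\ge1$ with $|P|^2\le2(|z|^2+M_0)^N$ on $\C$ and $\lambda M_0^{1-aN}>56N$. Take $a_j\nearrow a$ with $0<a_j<a$, and $R_j\to\infty$ with $R_j\ge R(a_j)$. Let $f_j$ solve $\star_{R_j,1}^{a_j,\lambda}$.

For $M\ge M_0$ put $f^M=-N\log(|z|^2+M)-\log4$, so that $|P|^2e^{f^M}\le\frac12$. Since $a_j\le a\le1$ and $8\sqrt e<14$,
$$\Delta f^M=-\frac{4NM}{(|z|^2+M)^2}\ge-\frac{4NM^{aN-1}}{(|z|^2+M)^{aN}}>-\frac{\lambda}{14(|z|^2+M)^{aN}}\ge\cN_{a_j,\lambda}(z,f^M).$$
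We have $f^M<f_j$ on $\partial B_{R_j}$ for all $M\ge M_0$, and on the whole disc for large $M$. Decrease $M$. At a first point of contact we would get
$$\Delta f_j\ge\Delta f^M>\cN_{a_j,\lambda}(z,f^M)=\Delta f_j,$$
which is absurd. Hence $f_j>f^{M_0}$. By Lemma \ref{compact}, a subsequence converges to a solution $f\ge f^{M_0}$ on $\C$ with $\rho\le1$. Lemma \ref{infty} shows that it is a complete string.
\end{proof}

\section{Deforming The Cone Angle from $2\pi(1-aN)$}

Call a complete string \emph{strictly stable} if there is $c>0$ such that
\begin{equation}\label{stable}
q(w)\ge c\int w^2\,dA_g\qquad\text{for all }w\in C_c^\infty(\C).
\end{equation}

\begin{lem}\label{rigid}
If a complete string is not strictly stable, then $aN=1$, $P=(z-p)^N\mathbf e$, and $f$ is rotationally symmetric about $p$.
\end{lem}

\begin{proof}
Since $K_g>0$, the plane is exhausted by domains with $\kappa>0$. Lemma \ref{reilly} gives $q\ge0$ on $C_c^\infty(\C)$. If \eqref{stable} fails, there are $w_j\in C_c^\infty(\C)$ with $\int w_j^2\,dA_g=1$ and $q(w_j)\to0$. As $V$ is bounded, a subsequence converges to some $w$, weakly in $H^1(g)$ and strongly in $L^2_{loc}$. We have $w\ne0$, because
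$$q(w_j)\ge1+\int(V-1)w_j^2\,dA_g$$
and $V\to1$ at infinity.

Apply Lemma \ref{reilly} to $w_j$ on a domain with $\kappa>0$ that contains $B_j$ and the support of $w_j$. Every term of \eqref{squares} tends to zero. Since $\rho<1$, the fields $\nabla\psi_j$ converge weakly in $L^2_{loc}$ to a field $X$ satisfying, in the sense of distributions,
\begin{equation}\label{limit}
\nabla w=-(1-\rho)X,\qquad w\phi=2\nabla_X\phi,\qquad\nabla X=\tfrac a2(1-\rho)w\,\mathrm{Id}.
\end{equation}
By the last equation, $X=\xi\partial_z+\bar\xi\partial_{\bar z}$ with $\xi$ entire, and $JX$ is a Killing field. By the first, $w$ is smooth. The second reads
\begin{equation}\label{xi}
wP=2\xi(P'+f_zP),
\end{equation}
and shows that $\xi\not\equiv0$.

Thus $P'$ is proportional to $P$ on an open set. It follows that $P=P_0\mathbf e$, with $P_0$ a monic scalar polynomial and $\mathbf e$ a constant vector. By \eqref{xi}, $\xi P_0'/P_0$ is smooth, so $\xi$ vanishes at every zero of $P_0$. A Killing field of a complete metric is complete. Hence $JX$ generates automorphisms of $\C$, and $\xi$ is affine. Therefore $P_0$ has a single zero, which we place at the origin, and $\xi=bz$. The flow of $JX$ consists of isometries fixing $0$, so $b$ is real, and $b\neq0$.

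Now \eqref{xi} becomes $w=b(\partial_\sigma-\sqrt{-1}\partial_\theta)\log\rho$. Since $w$ is real, $\rho$ is rotationally symmetric. Finally,
$$\operatorname{div}_gX=b(2+\partial_\sigma\log G)=b(2-2aN)+a(1-\rho)w.$$
Comparing this with the trace of the last equation in \eqref{limit} gives $aN=1$.
\end{proof}

The next lemma plays the part that Berndtsson's uniqueness theorem plays in \cite{Yao}.

\begin{lem}\label{local}
Let $f$ be a strictly stable complete string with parameters $(a,\lambda)$. There are $\delta_0>0$ and $0<\eta_0<\min(a,\lambda)$ with the following properties.
\begin{enumerate}
\item Suppose $a-\eta_0\le a'\le a$, $|\lambda'-\lambda|\le\eta_0$ and $|\tilde f-f|\le\delta_0$ on $B_R$. Then $-\Delta+\partial_f\cN_{a',\lambda'}(z,\tilde f)$ is positive on $B_R$ with Dirichlet conditions.
\item If $\Delta\tilde f=\cN_{a,\lambda}(z,\tilde f)$ and $|\tilde f-f|\le\delta_0$ on $\C$, then $\tilde f=f$.
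\end{enumerate}
\end{lem}

\begin{proof}
With $\tilde\rho=\rho e^{\tilde f-f}$ we have
$$\frac{\partial_f\cN_{a',\lambda'}(z,\tilde f)}{G}=e^{(a'-a)f}\cdot\Big[\frac{\lambda'}{\lambda}e^{a'(\tilde f-f)-a'\tilde\rho+a\rho}\big(\tilde\rho-a'(1-\tilde\rho)^2\big)\Big].$$
As $\delta_0,\eta_0\to0$, the bracket tends to $V$ uniformly on $\C$, and the first factor tends to $1$ uniformly on compact sets. Outside a fixed compact set we have $f<0$ and $V>\frac12$. There the first factor is at least $1$ and the bracket is positive. So for small $\delta_0$ and $\eta_0$,
\begin{equation}\label{pot}
\partial_f\cN_{a',\lambda'}(z,\tilde f)\ge(V-c/2)G.
\end{equation}
Together with \eqref{stable}, this proves (1).

In (2), the bounded function $w=\tilde f-f$ satisfies $\Delta w=Ww$, where $W\ge(V-c/2)G$ by \eqref{pot} and the mean value theorem. For a compactly supported Lipschitz function $\chi$, in Euclidean terms,
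$$\frac c2\int\chi^2w^2G\le\int\big(|\nabla(\chi w)|^2+W\chi^2w^2\big)=\int w^2|\nabla\chi|^2.$$
Take the logarithmic cutoff between $|z|=r$ and $|z|=r^2$. The right side is $O(1/\log r)$, so $w=0$.
\end{proof}

\begin{prop}\label{deform}
Let $f$ be a strictly stable complete string and $0<\delta\le\delta_0$. There are $\eta\in(0,\eta_0]$ and $R_0$ such that, whenever
$$R\ge R_0,\qquad a-\eta\le a'\le a,\qquad|\lambda'-\lambda|\le\eta,$$
the path $\star^f_{R,s}$ is solvable for all $s\in[0,1]$ with $\sup_{B_R}|f_s-f|<\delta$.
\end{prop}

\begin{proof}
By Lemma \ref{local}(1) and the Schauder estimates, the path can be continued as long as $\sup_{B_R}|f_s-f|\le\delta$. Suppose the proposition fails. Then there are $R_j\to\infty$, parameters $(a_j',\lambda_j')\to(a,\lambda)$ and first times $s_j$ at which the solutions $f_j:=f_{s_j}$ satisfy
\begin{equation}\label{hit}
\sup_{B_{R_j}}|f_j-f|=\delta.
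\end{equation}
By elliptic regularity, a subsequence converges smoothly on compact sets to a solution on $\C$ with parameters $(a,\lambda)$. The limit lies within $\delta$ of $f$, so it equals $f$ by Lemma \ref{local}(2).

It remains to show that the supremum in \eqref{hit} cannot be attained far out. Put $\epsilon=\delta/10$, and choose $r$ so that
$$|\log\rho|\le\epsilon,\qquad\big|\log|P|^2-2N\log|z|\big|\le\epsilon\qquad\text{for }|z|\ge r.$$
On $\partial B_{R_j}$ we have $\log\rho_j=(1-s_j)\log\rho\ge-\epsilon$. On $\partial B_r$ we have $\log\rho_j\ge-2\epsilon$ for large $j$. The superharmonic function $f_j+2N\log|z|$ is therefore at least $-3\epsilon$ on both circles, and hence on the annulus between them. On this annulus $-4\epsilon\le\log\rho_j\le0$, and so
$$|f_j-f|=|\log\rho_j-\log\rho|\le4\epsilon.$$
On $B_r$ we have $f_j\to f$ uniformly. This contradicts \eqref{hit}.
\end{proof}

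\begin{cor}\label{unique}
Suppose $(a,P)$ is not exceptional. For each $\lambda$ there is at most one complete string, and the set of $\lambda>0$ for which one exists is open.
\end{cor}

\begin{proof}
Let $f^{(1)}$ and $f^{(2)}$ be complete strings with parameters $(a,\lambda)$. Both are strictly stable by Lemma \ref{rigid}. Given a small $\delta>0$, apply Proposition \ref{deform} to both, with $\lambda'=\lambda$ and the same $a'<a$. Then $a'N<1$. For large $R$ both paths end at a solution of $\star^{a',\lambda}_{R,1}$, and by Proposition \ref{disc} there is only one. Thus $|f^{(1)}-f^{(2)}|\le2\delta$ on $B_R$ for all large $R$. Since $\delta$ is arbitrary, $f^{(1)}=f^{(2)}$.

For openness, let $f$ be a complete string. Take $a'=a$ and $|\lambda'-\lambda|\le\eta$, and let $R\to\infty$. A subsequence of the endpoints of $\star^f_{R,s}$ converges to a solution on $\C$ with parameters $(a,\lambda')$. It has $\rho\le1$ and lies within $\delta$ of $f$. By Lemma \ref{infty} it is a complete string.
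\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm1}]
The first statement is Proposition \ref{reduce}. If $aN<1$, then $(a,P)$ is not exceptional. Existence follows from Proposition \ref{exist} and uniqueness from Corollary \ref{unique}.
\end{proof}

\begin{rmk}
Given the coordinate $z$, a solution determines $\lambda$, and it determines $P$ up to a phase. The substitution $z\mapsto Az+B$ replaces $(P,\lambda)$ by $(A^{-N}P(Az+B),|A|^{2-2aN}\lambda)$. If $aN<1$, we can thus normalize $\lambda=1$. For $k=1$, isomorphism classes of complete $N$-strings then correspond bijectively to effective divisors of degree $N$ on $\C$ modulo orientation-preserving Euclidean motions, exactly as in \cite{Ta}.
\end{rmk}

\section{A More Degenerate Case--Cylindrical End}

In this section $aN=1$, so $\lambda$ can no longer be changed by rescaling $z$. The critical value $\lambda_*=2Ne^a$ comes from a Pohozaev identity. Put $Q=\partial_\sigma\log|P|^2-2N$. Then $Q=O(|z|^{-1})$ at infinity, and $\rho Q=e^f(\partial_\sigma|P|^2-2N|P|^2)$ is smooth on $\C$.

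\begin{lem}\label{poho}
Every complete string with $aN=1$ satisfies
$$2\pi Ne^{-a}(\lambda-\lambda_*)=-\int_\C G\rho Q\,dxdy.$$
\end{lem}

\begin{proof}
We have $\partial_\sigma\log G=a\big((1-\rho)\partial_\sigma f-\rho(2N+Q)\big)$. Using $-\Delta f=G(1-\rho)$ and $a=1/N$, we get
\begin{equation}\label{div}
-(\Delta f)\,\partial_\sigma f=N(\partial_\sigma G+2G)-2NG(1-\rho)+G\rho Q.
\end{equation}
Integrate over $B_r$ and let $r\to\infty$. Both $v$ and $v_{\sigma\sigma}+v_{\theta\theta}=G|z|^2(1-\rho)$ tend to zero. By the interior gradient estimate, $f_\sigma\to-2N$ and $f_\theta\to0$. So the integral of the left side of \eqref{div} is
$$-\frac12\int_{|z|=r}(f_\sigma^2-f_\theta^2)\,d\theta\longrightarrow-4\pi N^2.$$
The first term on the right integrates to $N\int_{|z|=r}G|z|^2d\theta$, which tends to $2\pi N\lambda e^{-a}$. The second gives $-8\pi N^2$ by \eqref{flux}. The identity follows.
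\end{proof}

\begin{proof}[\bfseries Proof of Theorem \ref{thm2}]
(1) Let $\mathcal S$ be the set of $\lambda>0$ for which a complete string exists. By Corollary \ref{unique}, the solution is unique and $\mathcal S$ is open. By Proposition \ref{exist}, $\mathcal S$ contains all large $\lambda$.

We claim that if $\lambda_j\in\mathcal S$ and $\lambda_j\to\lambda\in[0,\infty)$, then $\lambda\in\mathcal S$ or $\lambda=\lambda_*$. Apply Lemma \ref{compact}(2) to the corresponding strings $f_j$.
\begin{itemize}
\item Suppose $f_j\to f$ smoothly on compact sets. Then $f\le-\log|P|^2$, so $f$ is not harmonic and $\lambda>0$. By Lemma \ref{infty}, $\bar v_j(\sigma)\le\bar v_j(0)\le C$ for $\sigma\ge0$. This bound passes to the limit. By the same lemma $f$ is a complete string, so $\lambda\in\mathcal S$.
\item Suppose $f_j\to-\infty$ uniformly on compact sets. Then $G_j\rho_jQ\to0$ uniformly on compact sets. For large $|z|$ we have $|G_j\rho_jQ|\le\lambda_j|P|^{-2a}|Q|\le C|z|^{-3}$. Lemma \ref{poho} and dominated convergence give $\lambda=\lambda_*$.
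\end{itemize}
This proves the claim. Consequently $\mathcal S$ meets each of $(0,\lambda_*)$ and $(\lambda_*,\infty)$ in a relatively open and closed set. It contains the second interval. It cannot contain the first, since by the claim $0$ is not a limit point of $\mathcal S$; hence it is disjoint from the first. Being open, $\mathcal S$ does not contain $\lambda_*$. Thus $\mathcal S=(\lambda_*,\infty)$.

(2) We may assume $p=0$. Then $Q=0$, so Lemma \ref{poho} forces $\lambda=\lambda_*$. If $f$ is a complete string, so is $f^s(z)=f(e^sz)+2Ns$ for every real $s$. We have $f^s(0)\ne f(0)$ for $s\ne0$. Also $f^s\to f$ uniformly on $\C$ as $s\to0$, because $f^s-f=\log\rho(e^sz)-\log\rho(z)$ and $\rho\to1$ at infinity. By Lemma \ref{local}(2), $f$ is not strictly stable. By Lemma \ref{rigid} it is rotationally symmetric.

The negative function $u(\sigma)=\log\rho$ then satisfies
$$u''=\lambda_*e^{a(u-e^u)}(e^u-1),$$
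with $u\to-\infty$ and $u'\to2N$ as $\sigma\to-\infty$. The quantity $\frac12(u')^2+N\lambda_*e^{a(u-e^u)}$ is constant, and so equals $2N^2$. Hence
\begin{equation}\label{ode}
u'=2N\sqrt{1-e^{a(1+u-e^u)}}.
\end{equation}
The right side is smooth and positive for $u<0$. It tends to $2N$ exponentially fast as $u\to-\infty$, and it vanishes to first order at $u=0$. So \eqref{ode} has a negative solution on $\mathbb R$, unique up to translation in $\sigma$, that is, up to dilation in $z$. This solution tends to $0$ at $+\infty$, and $f=u-2N\sigma$ is bounded at $-\infty$. Thus $f$ and $\Delta f$ are bounded on a punctured neighbourhood of $z=0$. The singularity is removable, and $f$ is a complete string.
\end{proof}

\begin{rmk}
In geometric terms, the cylindrical end of a complete solution with $aN=1$ has circumference at least $2\pi\sqrt{2N}$. Equality holds only for the symmetric solution \eqref{ode}. For every other $P$, each larger circumference occurs exactly once.
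\end{rmk}

\end{document}
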